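\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}

\title[Semigroups dominated by parabolic systems]{Semigroups dominated by parabolic systems with coupled boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $C_0$-semigroups dominated by a positive parabolic system with coupled boundary conditions. The dominated semigroup is not assumed to be real, self-adjoint or associated with a form. Up to a measurable gauge, it is always given by a system with the same principal part, a magnetic potential, a distributional potential with nonnegative real part, and a weaker boundary coupling. Equivalently, it is a strong limit of such systems with bounded potentials. A special case is a converse of the diamagnetic inequality. We also show that domination between two coupled boundary conditions is equivalent to domination between two explicit semigroups on the boundary.
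\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the inequality
\begin{equation}\label{dom}
|T(t)f|\le e^{-tB}|f|,\qquad t\ge0,\ f\in L^2(\Omega;W).
\end{equation}
Here $W$ is a separable Hilbert lattice, $T$ is a $C_0$-semigroup, and $(e^{-tB})_{t\ge0}$ governs the system
$$\frac{\partial u}{\partial t}=\nabla\cdot(D\nabla u),\qquad u_{|\partial\Omega}\in\Y,\qquad \frac{\partial_Du}{\partial\nu}+Su_{|\partial\Omega}\in\Y^\perp,$$
where $\Y$ is a closed subspace of $L^2(\partial\Omega;W)$ and $S$ is a bounded operator. If \eqref{dom} holds, $T$ is said to be \emph{dominated} by $(e^{-tB})_{t\ge0}$.

Cardanobile and Mugnolo studied these systems in \cite{CarMug09}. Their domination theorem \cite[Thm.~6.2]{CarMug09} treats the case in which $T$ belongs to a second system with the same $D$, both boundary conditions are pointwise, and the boundary spaces are $L^2(\partial\Omega;Y_1)\subset L^2(\partial\Omega;Y_2)$. They conclude that, within this class, only decoupled Robin conditions lie between the Dirichlet and the Neumann condition. Related results for networks are in \cite{KanKlaVoi09}.

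Whether a given pair of semigroups satisfies \eqref{dom} can be decided by Kato's inequality \cite{HesSchUhl77,Sim79} or by Ouhabaz's criterion for forms \cite{Ouh05,ManVogVoi05,LenSchWir17}. It is a different matter to find \emph{all} $T$. Arendt and Warma \cite{AreWar03} identified the self-adjoint semigroups between the scalar Dirichlet and Neumann heat semigroups, under locality and regularity assumptions. Akhlil \cite{Akh18} removed locality, and Keller, Lenz, Schmidt, Schwarz and Wirth \cite{KelLenSch23} treated abstract symmetric Dirichlet forms. The most general descriptions known to us are those of Arora, Chill and Djida \cite{AroChiDji21}, for real semigroups associated with regular Hermitian forms, and of Li and Ying \cite{LiYin24}, for quasi-regular non-symmetric Dirichlet forms. In all of these descriptions $T$ is real and comes from a form. This excludes magnetic Schr\"odinger semigroups. It also excludes non-analytic semigroups such as the one generated by $\partial_x^2-ix$ on $L^2(\mathbb R)$. Both kinds are dominated by the Gaussian semigroup; see \cite{LisMan97} for singular complex potentials.

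We solve the problem with no hypothesis on $T$. Positivity of $e^{-tB}$ allows one to write $S=c-K$ with a constant $c$ and a positive operator $K$ on $\Y$. Consider the forms
\begin{equation}\label{introform}
\int_\Omega\big(D(\nabla+i\alpha)u\,|\,(\nabla+i\alpha)v\big)+\int_\Omega(qu|v)+\int_{\partial\Omega}\big((c-\tilde K)u\,|\,v\big),
\end{equation}
where $\alpha$ and $q$ are bounded multiplication operators, $\alpha$ is real, $\re q\ge0$ and $|\tilde K\xi|\le K|\xi|$. Our main result, Theorem~\ref{main}, says that \emph{the $C_0$-semigroups satisfying \eqref{dom} are exactly the strong limits of the semigroups associated with these forms}. It also identifies their generators. After a measurable change of gauge they are again given by \eqref{introform}, now with an unbounded $\alpha$, a distribution $q$, and a Dirichlet condition on a set of measure zero. To our knowledge this is new even for the Gaussian semigroup on $L^2(\mathbb R^n)$.

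Section~\ref{general} fixes the setting. In Section~\ref{boundary} we extend \cite[Thm.~6.2]{CarMug09} to arbitrary pairs $(\Y_1,S_1)$, $(\Y_2,S_2)$ and correct its condition on the Robin terms. Section~\ref{magnetic} constructs the systems with singular coefficients, and Section~\ref{classification} shows that there are no other dominated semigroups. Positive and self-adjoint semigroups are discussed in Section~\ref{special}.

We work with coefficients that are real and do not couple the components in the interior. For Dirichlet and Neumann conditions, Arendt, ter Elst and Sauter \cite{AreElsSau25} showed that positivity forces this. In the Appendix we prove the same for all $\Y=L^2(\partial\Omega;Y)$ and all $S$. Hence nothing is lost in the setting of \cite[Thm.~6.2]{CarMug09}.

\begin{rem}
For other spaces $\Y$, interior decoupling remains an assumption on $B$. We do not treat the second notion of domination in \cite[\S~6.2]{CarMug09}, where the modulus is replaced by the norm of $W$.
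\end{rem}

\section{General setting}\label{general}

Let $\Omega\subset\mathbb R^n$ be a domain whose boundary is uniformly Lipschitz or empty. Let $W=L^2(X)$ be complex and separable, with $X$ $\sigma$-finite. We put
$$M:=\Omega\times X,\qquad \Gamma:=\partial\Omega\times X,\qquad H:=L^2(M),\qquad \partial H:=L^2(\Gamma).$$
The trace of $u\in H^1(\Omega;W)$ is $u_\Gamma$, and we omit the subscript in boundary terms. We fix $\tau_k\in C_c^\infty(\Omega)$ with $0\le\tau_k\le1$ and $\tau_k\to1$ pointwise. Convergence of semigroups always means strong convergence, locally uniformly in $t$.

Since $H^1(\Omega;W)=L^2(X;H^1(\Omega))$, the scalar calculus applies for a.e.\ $y\in X$. Thus Lipschitz maps $F:\mathbb C^N\to\mathbb C$ with $F(0)=0$ act on $H^1(\Omega;W)$ and commute with the trace, and $\nabla u=0$ a.e.\ on $\{u=0\}$. A function that agrees with an element of $H^1(\Omega;W)$ on each set of a countable measurable cover of $M$ therefore has a pointwise gradient. Gradients of quotients are meant in this sense.

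Write $\xi\cdot\xi':=\sum_j\xi_j\xi'_j$. Let $d\in L^\infty(M;\mathbb R^{n\times n})$ satisfy, for some $\gamma>0$,
\begin{equation}\label{ell}
|\xi|_d^2:=d\xi\cdot\xi\ge\gamma|\xi|^2\qquad\hbox{a.e., for all }\xi\in\mathbb R^n,
\end{equation}
and let $d^s$ be its symmetric part. For measurable $\alpha:M\to\mathbb R^n$ we set
$$\nabla_\alpha:=\nabla+i\alpha,\qquad \dd_\alpha(u,v):=\int_Md\nabla_\alpha u\cdot\overline{\nabla_\alpha v}.$$
If $u\bar v\ge0$, then a.e.
\begin{equation}\label{dia}
\re\big(d\nabla_\alpha u\cdot\overline{\nabla_\alpha v}\big)=d\nabla|u|\cdot\nabla|v|+|u||v|\,\Big|\alpha+\im\frac{\nabla u}{u}\Big|_d^2,
\end{equation}
the last term being $0$ where $u=0$. Indeed, both sides vanish a.e.\ on $\{uv=0\}$. Elsewhere $\sgn u=\sgn v$, $\im(\nabla u/u)=\im(\nabla v/v)$ and $\nabla_\alpha u=\big(\nabla|u|+i|u|(\alpha+\im(\nabla u/u))\big)\sgn u$.

For a closed subspace $\Y\subset\partial H$ and $S\in\mathcal L(\Y)$, the form
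\begin{equation}\label{bform}
b(u,v):=\dd_0(u,v)+(Su|v)_\Gamma,\qquad u,v\in V_\Y:=\{u\in H^1(\Omega;W):u_\Gamma\in\Y\},
\end{equation}
is densely defined, continuous and $H$-elliptic. We call the associated operator $B$, so that the semigroup is $(e^{-tB})_{t\ge0}$. We assume that \emph{the traces of $V_\Y$ are dense in $\Y$}. This is only a normalization, since replacing $\Y$ by the closure of these traces and compressing $S$ does not change $b$. It holds for $\Y=L^2(\partial\Omega;Y)$.

We use the following invariance criterion, see \cite[Thm.~2.2]{Ouh05} and \cite{ManVogVoi05}. Let $a$ be a densely defined, continuous, elliptic form with domain $V$, and let $\pi$ be the projection onto a closed convex cone. The associated semigroup leaves the cone invariant if and only if
\begin{equation}\label{ouh}
\pi V\subset V\qquad\hbox{and}\qquad\re a(\pi U,U-\pi U)\ge0\quad\hbox{for all }U\in V.
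\end{equation}
We also recall from \cite{And66} that a closed sublattice of a separable $L^2$-space consists of all $L^2$-functions $eg$, where $e\ge0$ is a fixed element and $g$ is measurable for a fixed $\sigma$-algebra $\Sigma'$ on $\{e>0\}$.

\section{Reduction to the boundary}\label{boundary}

We first compare two systems of the class \eqref{bform}.

\begin{theo}\label{two}
For $j=1,2$ let $B_j$ be given by $d$, $\Y_j$ and $S_j$, and let $P_j$ be the orthogonal projection of $\partial H$ onto $\Y_j$. Then $(e^{-tB_1})_{t\ge0}$ is dominated by $(e^{-tB_2})_{t\ge0}$ if and only if
\begin{equation}\label{bdom}
|e^{-tS_1}P_1\xi|\le e^{-tS_2}P_2|\xi|\qquad\hbox{for all }t\ge0,\ \xi\in\partial H.
\end{equation}
\end{theo}

\begin{proof}
Let $\pi$ be the projection of $\mathbb C^2$ onto $\{(\xi,s):|\xi|\le s\}$. Acting pointwise, it projects $H^2$ and $(\partial H)^2$ onto the corresponding cones $\mathcal C$ and $\mathcal C_\Gamma$. In this proof $\Y,P,S,V,a$ denote the direct sums of the boundary spaces, projections, boundary operators, form domains and forms. Domination means that the semigroup of $a$ leaves $\mathcal C$ invariant. Likewise, \eqref{bdom} means that $P\mathcal C_\Gamma\subset\mathcal C_\Gamma$ and that $e^{-tS}$ leaves $\mathcal C_\Gamma\cap\Y$ invariant.

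The inclusion $P\mathcal C_\Gamma\subset\mathcal C_\Gamma$ is equivalent to $\pi\Y\subset\Y$ by \cite[Lemma~2.3]{ManVogVoi05}. By density of the traces, it is thus equivalent to $\pi V\subset V$. Assume that it holds. By \eqref{ouh}, $e^{-tS}$ leaves $\mathcal C_\Gamma\cap\Y$ invariant if and only if
\begin{equation}\label{Scond}
\re(S\pi\xi|\xi-\pi\xi)_\Gamma\ge0\qquad\hbox{for all }\xi\in\Y.
\end{equation}

For $U\in V$ write $\pi U=(u,p)$ and $U-\pi U=(v,-p')$. The second vector lies in the polar cone and is orthogonal to the first for the real scalar product. Hence $|u|\le p$, $|v|\le\re p'$ and $\re(u\bar v)=p\re p'$. It follows that $u\bar v\ge0$, and at each point either $p=u=0$, or $\re p'=v=0$, or $(p,\re p')=(|u|,|v|)$. Therefore $\re\dd_0(p,p')=\dd_0(|u|,|v|)$, and \eqref{dia} gives
$$\re a(\pi U,U-\pi U)=\int_M|u||v|\Big|\im\frac{\nabla u}u\Big|_d^2+\re(S\pi U|U-\pi U)_\Gamma .$$
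So \eqref{Scond} implies \eqref{ouh}. Conversely, apply \eqref{ouh} to $U-\tau_k(U-\pi U)$. This function has the same projection and the same trace as $U$, while $v$ becomes $(1-\tau_k)v$. The integral over $M$ tends to $0$, and \eqref{Scond} follows by density.
\end{proof}

\begin{cor}\label{local}
Let $D\in L^\infty(\Omega;\mathcal L_s(W^n))$ be uniformly elliptic, let $Y_1\subset Y_2$ be closed subspaces of $W$, and let $\rho_1,\rho_2\in L^\infty(\partial\Omega;\mathcal L_s(W))$. On $V_j:=V_{L^2(\partial\Omega;Y_j)}$ consider
$$a_j(u,v):=\int_\Omega(D\nabla u|\nabla v)_{W^n}+\int_{\partial\Omega}(\rho_ju|v)_W .$$
The semigroup of $a_1$ is dominated by that of $a_2$ if and only if
\begin{enumerate}[(1)]
\item the principal part equals $\dd_0$ on $V_2$, for some real $d$ satisfying \eqref{ell}, and
\item $|e^{-tP_{Y_1}\rho_1(z)}P_{Y_1}\xi|\le e^{-tP_{Y_2}\rho_2(z)}P_{Y_2}|\xi|$ for a.e.\ $z\in\partial\Omega$ and all $t\ge0$, $\xi\in W$.
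\end{enumerate}
\end{cor}

Here $\mathcal L_s$ indicates measurability in the strong operator topology.

\begin{proof}
A dominating semigroup is positive, so (1) is necessary by Proposition~\ref{decouple}. Given (1), Theorem~\ref{two} applies, and \eqref{bdom} is equivalent to (2) because $W$ is separable.
\end{proof}

\begin{rem}
In \cite[Thm.~6.2]{CarMug09} the condition on the Robin terms is $\rho_1\ge\rho_2$. In general it has to be replaced by (2). For $Y_1=Y_2=\mathbb C^2$, $\rho_2=0$ and $\rho_1=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ we have $\rho_1\ge\rho_2$, both entrywise and as forms. But $e^{-t\rho_1}$ is not diagonal, so domination fails.
\end{rem}

\section{Magnetic systems}\label{magnetic}

In Sections~\ref{magnetic}--\ref{special} we fix $b$ as in \eqref{bform}, write $V:=V_\Y$, and assume that $(e^{-tB})_{t\ge0}$ is positive. Otherwise it dominates nothing.

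By Theorem~\ref{two} with $B_1=B_2$, the projection onto $\Y$ and the operators $e^{-tS}$ are positive. In particular $\Y$ is a closed sublattice. By the description of sublattices recalled above,
\begin{equation}\label{calc}
F(u_1,\dots,u_N)\in V\quad\hbox{if }u_j\in V\hbox{ and $F$ is Lipschitz and positively homogeneous.}
\end{equation}
Put $c:=\|S\|$. Positivity of $e^{-tS}$ is equivalent to positivity of $K:=c-S$, see \cite[Thm.~C-II.1.11]{Nag86}. Thus
$$b(u,v)=b_0(u,v)-(Ku|v)_\Gamma,\qquad b_0(u,v):=\dd_0(u,v)+c(u|v)_\Gamma .$$
For any form $a$ we write $a^\mu:=a+\mu(\cdot|\cdot)_H$. Choose $\lambda_0\ge0$ and $\gamma_0>0$ with $\re b^{\lambda_0}(u,u)\ge\gamma_0\|u\|_V^2$, and let $G_\mu:=(\mu+B)^{-1}$ for $\mu>\lambda_0$. Since $b_0$ is local and $K$ is positive,
\begin{equation}\label{pos}
b^\mu(u,u^+)\ge b^\mu(u^+,u^+)\ge\gamma_0\|u^+\|_V^2\qquad\hbox{for real }u\in V,\ \mu\ge\lambda_0 .
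\end{equation}

\subsection{An algebra of multipliers}
Fix $\lambda>\lambda_0$ and $f_0\in H$ with $f_0>0$ a.e., and put $w:=G_\lambda f_0$. Then $w>0$ a.e., because $w\ge G_\mu f_0\ge0$ for $\mu\ge\lambda$ and $\mu G_\mu f_0\to f_0$. Define
$$\A:=\{\phi\in L^\infty(M):\phi w\in V\},\qquad\|\phi\|_\A:=\|\phi\|_\infty+\|\phi w\|_V .$$

\begin{lemma}\label{alg}
\begin{enumerate}[(1)]
\item If $\phi_j\in\A$ and $F$ is locally Lipschitz, then $F(\phi_1,\dots,\phi_N)\in\A$. Moreover $\|\phi\psi\|_\A\le C\|\phi\|_\A\|\psi\|_\A$.
\item $\A w$ is dense in $V$.
\item $\A$ is the dual of the space $\A_*$ of all functionals $\phi\mapsto\int_M(e_0\phi+e_1\cdot\nabla(\phi w))$ with $e_0\in L^1(M)$, $e_1\in H^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $F$ has compact support. Apply \eqref{calc} to $(w,\phi_1w,\dots,\phi_Nw)$ and to $(s,\xi)\mapsto sF(\xi/s)$, extended by $0$ for $s\le0$. The estimate follows from $\nabla(\phi\psi w)=\phi\nabla(\psi w)+\psi\nabla(\phi w)-\phi\psi\nabla w$.

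(2) Let $0\le v\in V$ and $v_k:=(v-kw)^+$. By \eqref{pos}, $\gamma_0\|v_k\|_V^2\le b^\lambda(v-kw,v_k)\le b^\lambda(v,v_k)$. So $(v_k)$ is bounded and tends weakly to $0$ in $V$, while $v-v_k\in\A w$.

(3) The map $\phi\mapsto(\phi,\phi w)$ identifies $\A$ with a weak$^*$-closed subspace of $L^\infty(M)\times V$.
\end{proof}

By (2), all elements of $\Y$ vanish where $w_\Gamma$ does, and we discard this part of $\Gamma$. Each $\phi\in\A$ then has the trace $(\phi w)_\Gamma/w_\Gamma$, which commutes with the operations in (1).

\subsection{Regular and singular systems}
We call $\tilde K\in\mathcal L(\Y)$ \emph{subordinate} if $|\tilde K\xi|\le K|\xi|$ for all $\xi\in\Y$.

\begin{defi}
A \emph{regular magnetic system} is given by a form
\begin{equation}\label{reg}
a(u,v)=\dd_\alpha(u,v)+\int_Mqu\bar v+((c-\tilde K)u|v)_\Gamma,\qquad u,v\in V,
\end{equation}
where $\alpha\in L^\infty(M;\mathbb R^n)$, $q\in L^\infty(M)$, $\re q\ge0$, and $\tilde K$ is subordinate. Its test functions are the elements of $V$.
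\end{defi}

To allow for singularities, let $h\in V$ with $0<h\le w$ a.e. For $\eps>0$ put
$$\eta:=h/w,\qquad M_\eps:=\{\eta\ge\eps\},\qquad\chi_\eps:=1\wedge(2\eta/\eps-1)^+\in\A .$$
Thus $\chi_\eps=1$ on $M_\eps$ and $\chi_\eps=0$ off $M_{\eps/2}$. Let $\A_c$ consist of those $\psi\in\A$ that vanish off some $M_\eps$. The space $\A_cw=\A_ch$ is dense in $H$. Let $\U$ be the vector space of all $u$ such that $u/w$ is bounded, $\chi_\eps u\in V$ for all $\eps$, and
\begin{equation}\label{dir}
\inf\{\|r\|_V:\ 0\le r\in V,\ |u|\le r\hbox{ off }M_\eps\}\longrightarrow0\qquad(\eps\to0).
\end{equation}
This is a Dirichlet condition on the zero set of $h$.

For $u\in\U$ define $u_\Gamma:=\lim_{\eps\to0}(\chi_\eps u)_\Gamma$. The limit exists in $\Y$: these traces are bounded by a multiple of $w_\Gamma$, are eventually constant where $h_\Gamma>0$, and vanish where $h_\Gamma=0$. For $u\in\U\cap V$ it is the usual trace, since $(1-\chi_\eps)|u|\le r$ for every $r$ in \eqref{dir}.

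\begin{defi}\label{sing}
A \emph{singular magnetic system} consists of a function $h$ as above, a field $\alpha:M\to\mathbb R^n$ with $h\alpha\in H^n$, a subordinate $\tilde K$, and a functional
$$Q(\varphi)=\int_M(g_0\varphi+g_1\cdot\nabla\varphi),\qquad\varphi\in\A_ch^2,$$
where $h^2g_0\in L^1(M)$, $hg_1\in H^n$, and $\re Q(\varphi)\ge0$ whenever $\varphi\ge0$. Its test functions are the elements of $\A_ch$, and its form is
\begin{equation}\label{singform}
a(u,v):=\dd_\alpha(u,v)+Q(u\bar v)+((c-\tilde K)u|v)_\Gamma,\qquad u\in\U,\ v\in\A_ch .
\end{equation}
We write $L_0u=f$ if $u\in\U$, $f\in H$, and $a(u,v)=(f|v)$ for all test functions $v$.
\end{defi}

\begin{exa}
For the scalar Neumann Laplacian on a bounded domain we can take $w=1$, so that $\A=H^1(\Omega)\cap L^\infty(\Omega)$. The choice $h=1$ admits $Q=i\ell$ for every real $\ell\in H^1(\Omega)'$, so $Q$ need not be a measure. The choice $h=1\wedge{\rm dist}(\cdot,\partial\Omega)$, $\alpha=0$, $Q=0$ gives the Dirichlet problem.
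\end{exa}

\begin{lemma}\label{comp}
Let $\mu\ge\lambda_0$ and $0\le r\in V$. Assume that $a$ is regular and $u\in V$, or that $a$ is singular, $u\in\U$, and $|u|\le r$ off some $M_\eps$. Then $v:=(|u|-r)^+\sgn u$ is a test function and
\begin{equation}\label{trunc}
\gamma_0\big\||v|\big\|_V^2\le\re a^\mu(u,v)-b^\mu(r,|v|).
\end{equation}
Moreover, if $\mu>\lambda_0$, $f\in H$, and $u\in V$ (resp., $u\in\U$) satisfies $a^\mu(u,v)=(f|v)$ for all test functions $v$, then $|u|\le G_\mu|f|$.
\end{lemma}

\begin{proof}
The map $F(\xi,s):=(|\xi|-|s|)^+\sgn\xi$ is as in \eqref{calc}. In the singular case $v=F(\chi_{\eps'}u,r)$ for all $\eps'\le\eps$. So in both cases $v$ is a test function with trace $F(u_\Gamma,r_\Gamma)$. We have $u\bar v\ge0$ on $M$ and on $\Gamma$. By \eqref{dia} and the assumptions on the potential and on $\tilde K$,
$$\re a^\mu(u,v)\ge b^\mu(|u|,|v|)=b^\mu(|u|-r,|v|)+b^\mu(r,|v|),$$
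where $|u|$ enters through its pointwise gradient and through $|u_\Gamma|$. As in \eqref{pos}, $b^\mu(|u|-r,|v|)\ge b^\mu(|v|,|v|)$. This proves \eqref{trunc}.

For the last claim take $r=G_\mu|f|+r'$, with $r'=0$ in the regular case and $r'$ as in \eqref{dir} otherwise. Then \eqref{trunc} gives $\||v|\|_V\le C\|r'\|_V$. Since $|u|\le G_\mu|f|+r'+|v|$, it remains to let $r'\to0$.
\end{proof}

In particular, regular systems satisfy \eqref{dom}, by Euler's formula. If $a$ is regular and $0\le\kappa\le\re q$, the same proof with the potential $\kappa$ added to $b$ gives
\begin{equation}\label{kappa}
|u|\le(\mu+B+\kappa)^{-1}|f|\le G_\mu|f| .
\end{equation}

\begin{prop}\label{gen}
For every singular magnetic system, $L_0$ is closable and $-\overline{L_0}$ generates a $C_0$-semigroup. This semigroup is a limit of semigroups of regular magnetic systems with the same $\tilde K$. The range of $\lambda+L_0$ contains every $f$ with $|f|\le f_0$.
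\end{prop}

\begin{proof}
\emph{Step 1: the approximating systems.} The functional $\ell_k(\phi):=Q(\chi_{1/k}\phi w^2)$ belongs to $\A_*$. It lies in the norm closure of the cone of functionals $\phi\mapsto\int_Mq\phi w^2$ with $q\in L^\infty(M)$, $\re q\ge0$. Otherwise the Hahn--Banach theorem and Lemma~\ref{alg}(3) would give $\phi\in\A$ with $\re\int_Mq\phi w^2\ge0$ for all such $q$ and $\re\ell_k(\phi)<0$. The first property forces $\phi\ge0$, contradicting the second. So we can choose bounded $q_k'$ with $\re q_k'\ge0$ and
$$\Big|\ell_k(\phi)-\int_Mq_k'\phi w^2\Big|\le\frac1k\|\phi\|_\A,\qquad\phi\in\A.$$

Let $V_k$ consist of the $v\in V$ that vanish off $M_{1/k}$. By the standard penalty argument for coercive forms, $(\lambda+B+N1_{M\setminus M_{1/k}})^{-1}f_0$ converges in $V$, as $N\to\infty$, to the Lax--Milgram solution of $b^\lambda(\cdot,v)=(f_0|v)$ in $V_k$. By C\'ea's lemma these solutions converge in $V$ to the solution $p$ in the closure of $\bigcup_kV_k$. Hence there are $\kappa_k=N_k1_{M\setminus M_{1/k}}$, $N_k\geq0$, such that
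$$p_k:=(\lambda+B+\kappa_k)^{-1}f_0\longrightarrow p\quad\hbox{in }V.$$

Let $a_k$ be the form \eqref{reg} with $\alpha_k:=\alpha1_{\{|\alpha|\le k\}}$, $q_k:=q_k'+\kappa_k$ and $\tilde K$. Formula \eqref{singform} also makes sense for $u\in\A w$, with the usual trace. For fixed $\eps$ we have $w\alpha_k\to w\alpha$ in $L^2(M_\eps)$, and therefore
\begin{equation}\label{cons}
|(a_k-a)(\phi w,\psi w)|\le o(1)\,\|\chi_\eps\phi\|_\A\|\psi\|_\A\qquad(k\to\infty),
\end{equation}
uniformly for $\phi,\psi\in\A$ with $\psi=0$ off $M_\eps$.

\emph{Step 2: convergence.} Let $|f|\le f_0$, and let $u_k\in V$ solve $a_k^\lambda(u_k,\cdot)=(f|\cdot)$. By \eqref{kappa}, $|u_k|\le p_k\le w$. Testing with $u_k$ gives $\gamma\|\nabla_{\alpha_k}u_k\|^2\le(f_0|w)+(Kw|w)_\Gamma$. Consequently $(\chi_\eps u_k/w)_k$ is bounded in $\A$ for every $\eps$.

Given $\delta>0$, choose $\eps$ and $p'\in V$ vanishing off $M_\eps$ with $\|p-p'\|_V<\delta$. Put $r_k:=|p_k-p'|$. Then $|u_k|\le r_k$ off $M_\eps$, and $\|r_k\|_V<\delta$ for large $k$. With $F$ as in the last proof,
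$$v_{jk}:=F(u_k-u_j,r_j+r_k)=F(\chi_\eps(u_k-u_j),r_j+r_k)$$
vanishes off $M_\eps$, and $v_{jk}/w$ is bounded in $\A$. By \eqref{cons},
$$a_k^\lambda(u_k-u_j,v_{jk})=(a_j-a_k)(u_j,v_{jk})\longrightarrow0\qquad(j,k\to\infty).$$
So \eqref{trunc} yields $\limsup\||v_{jk}|\|_V\le C\delta$, with $C$ independent of $\delta$. Since $|u_k-u_j|\le r_j+r_k+|v_{jk}|$, the $u_k$ converge in $H$ to some $u$, and their traces converge to some $\xi\in\Y$.

For each $\eps$ we have $\chi_\eps u_k/w\to\chi_\eps u/w$ weak$^*$ in $\A$. With $\delta,\eps,p'$ as above, $|u|\le|p-p'|$ off $M_\eps$ and $\|(1-\chi_\eps)\xi\|\le C\delta$. Thus $u\in\U$ and $\xi=u_\Gamma$. For a test function $v$ vanishing off $M_\eps$, the interior terms of $a(u_k,v)$ are given by a fixed element of $\A_*$ applied to $\chi_\eps u_k/w$. Hence $a(u_k,v)\to a(u,v)$, and \eqref{cons} shows that $(\lambda+L_0)u=f$.

\emph{Step 3: generation.} Let $\mathbf L$ be the closure of the graph of $L_0$. For $(u,g)\in\mathbf L$ and $\mu>\lambda_0$, Lemma~\ref{comp} gives $|u|\le G_\mu|\mu u+g|$, whence $(\mu-\lambda_0)\|u\|\le\|\mu u+g\|$. The range of $\lambda+\mathbf L$ is closed, and it is dense by Step~2. So $\lambda_0+\mathbf L$ is an $m$-accretive linear relation. As for every such relation, $\mu(\mu+\mathbf L)^{-1}$ converges strongly, as $\mu\to\infty$, to the orthogonal projection $P$ onto the closure of the domain, and $\ker P=\ker(\lambda+\mathbf L)^{-1}$.

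We have $|Pf|\le|f|$ for all $f$, so $P$ is multiplication by an indicator function $1_E$. For $f=1_{M\setminus E}f_0$ the solution found in Step~2 is $u=0$, whence $f=0$. Thus $P=I$, and $\mathbf L$ is a densely defined operator. The Lumer--Phillips and Trotter--Kato theorems complete the proof.
\end{proof}

\section{Dominated semigroups}\label{classification}

We can now state the main result.

\begin{theo}\label{main}
Let $(e^{-tB})_{t\ge0}$ be positive. For a $C_0$-semigroup $T$ on $H$ the following assertions are equivalent.
\begin{enumerate}[(a)]
\item $T$ is dominated by $(e^{-tB})_{t\ge0}$.
\item There is a measurable $\theta:M\to\mathbb C$ with $|\theta|=1$ such that $(\bar\theta\,T(t)\,\theta)_{t\ge0}$ is the semigroup of a singular magnetic system.
\item $T$ is a limit of semigroups of regular magnetic systems.
\end{enumerate}
In (c), the operator $\tilde K$ can be taken to be the same for all terms of the sequence.
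\end{theo}

For the next two lemmas assume (a). Let $-L$ be the generator of $T$ and $R_\mu:=(\mu+L)^{-1}$, so that $|R_\mu f|\le G_\mu|f|$ for $\mu>\lambda_0$. The first lemma is a version of Kato's inequality, cf.\ \cite{HesSchUhl77,Sim79}.

\begin{lemma}\label{kato}
If $u\in D(L)$, then $|u|\in V$ and $b(|u|,v)\le\re(Lu|v\sgn u)$ for all $0\le v\in V$.
\end{lemma}

\begin{proof}
Put $p_\mu:=\mu G_\mu|u|$. Then $p_\mu\ge\re(\overline{\sgn u}\,\mu R_\mu u)$, so
$$Bp_\mu=\mu(|u|-p_\mu)\le\re(\overline{\sgn u}\,\mu R_\mu Lu).$$
Testing with $p_\mu\ge0$ shows that $p_\mu$ stays bounded in $V$ as $\mu\to\infty$. Hence $p_\mu\to|u|$ weakly in $V$. Now test with $v$ and pass to the limit.
\end{proof}

Let $\D:=\{R_\lambda f:f/f_0\in L^\infty(M)\}$. For $u\in\D$ we have $|u|/w\in\A$. By polarization,
\begin{equation}\label{polar}
u\bar v/w^2\in\A\qquad\hbox{for all }u,v\in\D .
\end{equation}
Choose a total sequence $(f_j)_{j\ge1}$ in $H$ with $|f_j|\le2^{-j}f_0$. The functions $u_j:=R_\lambda f_j$ span a core for $L$.

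We shall recover all coefficients from quotients by a single element $h$ of $\D$. For positive semigroups, the use of one distinguished solution is familiar from relaxed Dirichlet problems \cite{DalGar94}. Here there is no canonical choice, and we take $h$ at random. This works because points of $\mathbb C$ have capacity zero.

\begin{lemma}\label{generic}
There is $h\in\D$ with $0<|h|\le w$ a.e.\ such that every $u_j$ satisfies \eqref{dir} for $M_\eps=\{|h|\ge\eps w\}$.
\end{lemma}

\begin{proof}
Let $h:=\sum_j\zeta_ju_j$, where the $\zeta_j$ are independent and uniformly distributed in the unit disc. Then $h\in\D$ and $|h|\le w$. Choose $0\le\rho_k\in C_c^\infty(\mathbb C)$, equal to $1$ on discs $\{|\zeta|<t_k\}$, with $\sum_k\|\rho_k\|^2_{H^1(\mathbb R^2)}<\infty$.

Fix $j$ and $s\in\{1,\frac12,\frac13,\dots\}$, and put
$$p:=(|u_j|-sw)^+,\qquad\varphi:=\frac{(h-\zeta_ju_j)\bar u_j}{(|u_j|\vee sw)^2},\qquad r_k:=p\,\rho_k(\zeta_j+\varphi).$$
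By \eqref{polar} and Lemma~\ref{alg}, $\varphi\in\A$ and $p,r_k\in\A w$. The function $\varphi$ does not depend on $\zeta_j$. The chain rule and Tonelli's theorem give
$$\int_{\mathbb C}\|r_k\|_V^2\,d\zeta_j\le2\|\rho_k\|_{H^1}^2\big(\|p\|_V^2+\|p\nabla\varphi\|^2\big).$$
Hence almost surely $r_k\to0$ in $V$, simultaneously for all $j$ and $s$. Fix such an $h$.

Where $p>0$ we have $|h|=|u_j||\zeta_j+\varphi|\ge sw|\zeta_j+\varphi|$. Therefore $|u_j|\le sw+r_k$ on $\{|h|<st_kw\}$. Choosing first $s$ small and then $k$ large proves \eqref{dir}. In particular all $u_j$ vanish a.e.\ on $\{h=0\}$. As they are total in $H$, this is a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(c)$\Rightarrow$(a) follows from Lemma~\ref{comp}.

(b)$\Rightarrow$(c). Let $T_k\to\bar\theta T\theta$ as in Proposition~\ref{gen}. Choose real $\varphi_k\in C_c^\infty(\Omega)\otimes L^\infty(X)$ with $e^{i\varphi_k}\to\theta$ a.e. Multiplication by $e^{i\varphi_k}$ does not change traces. So $e^{i\varphi_k}T_ke^{-i\varphi_k}$ belongs to the regular system with coefficients $\alpha_k-\nabla\varphi_k$, $q_k$, $\tilde K$, and these semigroups converge to $T$.

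(a)$\Rightarrow$(b). Take $h$ from Lemma~\ref{generic} and put $\theta:=\sgn h$. Replacing $T,u_j,h$ by $\bar\theta T\theta,\bar\theta u_j,|h|$, we may assume that $h>0$. Then $h\in V$, and we use the notation of Section~\ref{magnetic} for this $h$. Let $\D_0$ be the span of $h$ and the $u_j$, and put $\phi_u:=u/h$ for $u\in\D_0$. Since $\phi_u=(uh/w^2)/\eta^2$, \eqref{polar} shows that $\phi_u\A_c\subset\A_c$. Thus $\D_0\subset\U$. Moreover $|u|\in V\cap\U$ has trace $|u_\Gamma|$.

It suffices to find $\alpha$, $\tilde K$ and $Q$ such that $L_0$ extends $L|_{\D_0}$. Then $L\subset\overline{L_0}$, and equality holds because $-L$ and $-\overline{L_0}$ are both generators.

\emph{Step 1: the defect in Kato's inequality.} For $u\in\D_0$ define linear functionals on $\A_c$ by
$$N_u(\psi):=(Lu|h\bar\psi)-b_0(u,h\bar\psi),\qquad E_u(\psi):=N_u(\psi)-N_h(\phi_u\psi).$$
They depend linearly on $u$, and $E_h=0$. Let $\nu$ be the linear functional that equals $\re N_h$ on real functions. Let $0\le\psi\in\A_c$ vanish on $\{|\phi_u|<\delta\}$ for some $\delta>0$, and put $s:=\sgn\phi_u$, so that $s\psi\in\A_c$. Lemma~\ref{kato} with $v=h\psi$, together with \eqref{dia} for the pair $u$, $hs\psi$, gives
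\begin{equation}\label{defect}
\re E_u(\bar s\psi)+\nu(|\phi_u|\psi)+\int_Mh^2\psi|\phi_u|\Big|\im\frac{\nabla\phi_u}{\phi_u}\Big|_d^2+\int_\Gamma h\psi\,K|u|\ \ge\ 0 .
\end{equation}

\emph{Step 2: passage to measures.} By Gelfand's theorem the uniform closure of $\A$ is $C(Z)$ for a compact space $Z$. Let $Z_0:=\{\eta>0\}\subset Z$. The $\phi_u$ are continuous functions on $Z_0$. Suppose that a linear functional on $\A_c$ is, for each $\eps$, bounded for $\|\cdot\|_\infty$ on the functions vanishing off $M_\eps$. Then it is a Radon measure on $Z_0$. Positive functionals have this property, by comparison with $\chi_\eps$.

Let $m$ and $\sigma$ be the measures $\psi\mapsto\int_Mh^2\psi$ and $\psi\mapsto\int_\Gamma h^2\psi$. By Lemma~\ref{alg}(2), $\psi\mapsto h\psi$ extends to lattice isometries of $L^2(m)$ onto $H$ and of $L^2(\sigma)$ onto $1_{\{h_\Gamma>0\}}\Y\subset\Y$. Through them we identify measurable functions on $M$ with $m$-measurable functions, and we regard $\xi/h$, for $\xi\in\Y$, as an element of $L^2(\sigma)$. The measures $m$ and $\sigma$ are mutually singular, because $\tau_k\in\A$, $\int\tau_k\,d\sigma=0$ and $\int(1-\tau_k)\,dm\to0$.

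For $u=h$, \eqref{defect} says that $\nu+(Kh/h)\sigma\ge0$. So $\nu$ is a measure. We claim that each $E_u$ is a measure as well. Fix $\eps$, let $t$ be large compared with $\sup_{M_{\eps/2}}|\phi_u|$, and let $\zeta\in\{t,it\}$. Apply \eqref{defect} to $u+\zeta h$, with $|\phi_u+\zeta|\psi$ in place of $\psi$. On real $\psi$ vanishing off $M_{\eps/2}$, the functional $\psi\mapsto\re E_u((\bar\phi_u+\bar\zeta)\psi)$ is then the sum of a positive functional and a finite measure. So it is bounded for $\|\cdot\|_\infty$ on those vanishing off $M_\eps$. Every complex $\psi\in\A$ vanishing off $M_\eps$ can be written as $(\bar\phi_u+t)\psi_1+(\bar\phi_u-it)\psi_2$, with real $\psi_j\in\A$ and $|\psi_j|\le C|\psi|$. This proves the claim.

Since $\D_0$ has a countable basis, there is a finite measure $\omega\perp m+\sigma$ such that $\nu$ and all $E_u$ have densities $\nu(z)$, $E_u(z)$ with respect to $m+\sigma+\omega$. Split $Z_0$ into sets $Z_m,Z_\sigma,Z_\omega$ carrying the three measures. Fix versions of $E_u(z)$ and $\nabla\phi_u(z)$ on a basis containing $h$, both zero for $u=h$, and extend them linearly in $u$. For a.e.\ $z\in Z_\sigma$, the map $u\mapsto(K|u|/h)(z)$ is subadditive and absolutely homogeneous on the $(\mathbb Q+i\mathbb Q)$-span of the basis. It extends to a seminorm $p_z$ on $\D_0$, and $p_z(u)=(K|u|/h)(z)$ a.e.\ for each $u$.

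The functions $\psi$ admitted in \eqref{defect} approximate uniformly, with supports in a fixed compact set, each nonnegative element of $C_c(\{\phi_u\neq0\})$. So \eqref{defect} is an inequality between densities on $\{\phi_u\ne0\}$. Outside one null set it holds for all $u$ in the rational span, and then by continuity for all $u\in\D_0$ with $\phi_u(z)\neq0$. In particular, for a.e.\ $z$ and all $u$ with $t:=\phi_u(z)>0$,
\begin{equation}\label{point}
\re E_u(z)+t\nu(z)\ \ge\ \begin{cases}0&\hbox{on }Z_\omega,\\ -t^{-1}|\im\nabla\phi_u(z)|_d^2&\hbox{on }Z_m,\\ -p_z(u)&\hbox{on }Z_\sigma.\end{cases}
\end{equation}

\emph{Step 3: pointwise analysis.} Fix such a $z$ and suppress it. Adding a multiple of $h$ to $u$ gives $\phi_u$ any prescribed value and changes neither $E_u$ nor $\nabla\phi_u$. So the first two cases of \eqref{point} hold for all $u\in\D_0$ and all $t>0$.

On $Z_\omega$ this means that $\nu\ge0$ and $E_u=0$.

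On $Z_m$ it means that $\nu\ge0$ and $|\re E_u|\le2\sqrt\nu\,|\im\nabla\phi_u|_d$. Hence there is $\alpha\in\mathbb R^n$ with $|\alpha|_d^2\le\nu$ and $\re E_u=2d^s\alpha\cdot\im\nabla\phi_u$ for all $u$. By complex linearity,
\begin{equation}\label{alpha}
E_u=-2i\,d^s\alpha\cdot\nabla\phi_u\quad\hbox{for all }u\in\D_0,\qquad|\alpha|_d^2\le\nu .
\end{equation}

On $Z_\sigma$ the functional $\Lambda(u):=E_u+\nu\phi_u$ satisfies $-\re\Lambda\le p_z$ on the convex set $\{u:\phi_u>0\}$. The sandwich form of the Hahn--Banach theorem gives a complex linear $\Lambda'$ with $|\Lambda'|\le p_z$ and $\re(\Lambda+\Lambda')\ge0$ on this set. Then $\Lambda+\Lambda'$ vanishes on $\{u:\phi_u=0\}$, so it equals $u\mapsto\beta\phi_u$ for a number $\beta$. Thus
\begin{equation}\label{beta}
|(\beta-\nu)\phi_u-E_u|\le p_z(u)\quad\hbox{for all }u\in\D_0,\qquad\re\beta\ge0 .
\end{equation}

The solutions $\alpha$ of \eqref{alpha} and $\beta$ of \eqref{beta} form nonempty compact sets. These are defined by countably many conditions that are continuous in the unknown and measurable in $z$. By the measurable selection theorem we can take $\alpha$ and $\beta$ measurable.

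\emph{Step 4: the coefficients.} We have $|\alpha|_d^2\,m\le\nu+(Kh/h)\sigma$, and hence
$$\int_Mh^2\chi_\eps|\alpha|_d^2\le\re(Lh|h\chi_\eps)-b(h,h\chi_\eps).$$
The right-hand side is bounded in $\eps$, since $|\nabla(h\chi_\eps)|\le|\nabla h|+2w|\nabla\eta|$. So $h\alpha\in H^n$.

Using the densities on $Z_\sigma$, put
\begin{equation}\label{Ktilde}
\tilde Ku_\Gamma:=h\big((\beta-\nu)\phi_u-E_u\big)\in\Y,\qquad u\in\D_0 .
\end{equation}
By \eqref{beta}, $|\tilde Ku_\Gamma|\le K|u_\Gamma|$, so this is well defined. The real part of $\Y$ is a Dedekind complete lattice. By the Hahn--Banach--Kantorovich theorem \cite[\S~1.5]{Mey91}, $\re\tilde K$ extends to a real linear map $J$ from $\Y$ to this lattice with $J\xi\le K|\xi|$. Then $\tilde K\xi:=J\xi-iJ(i\xi)$ is a subordinate extension of \eqref{Ktilde}.

For $u\in\D_0$ and $\psi\in\A_c$ let
$$\Phi_u(\psi):=(Lu|h\bar\psi)-\dd_\alpha(u,h\bar\psi)-((c-\tilde K)u|h\bar\psi)_\Gamma,$$
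and define $Q(h^2\psi):=\Phi_h(\psi)$. Each term of $\Phi_h(\psi)$ has the form $\int_M(e_0\psi+e_1\cdot\nabla(h\psi))$ with $e_0\in L^1(M)$, $e_1\in H^n$; for the boundary term use the Riesz theorem in $V$. Hence $Q$ has the representation required in Definition~\ref{sing}, with $g_1=e_1/h$ and $g_0=(e_0-e_1\cdot\nabla h)/h^2$.

Expanding $\dd_\alpha$ gives
$$\Phi_u(\psi)=N_u(\psi)+(\tilde Ku|h\bar\psi)_\Gamma-\int_M\Big(i\,d\alpha\cdot\nabla(uh\psi)-2ih\psi\,d^s\alpha\cdot\nabla u+|\alpha|_d^2uh\psi\Big).$$
Note that $\tilde Kh=h(\beta-\nu)$. Taking $u=h$ and $\psi\ge0$ we find
$$\re Q(h^2\psi)=\int\psi(\nu-|\alpha|_d^2)\,dm+\int\psi\re\beta\,d\sigma+\int\psi\nu\,d\omega\ge0 .$$
For general $u$ and $\psi$ the same formula yields
$$\Phi_u(\psi)-\Phi_h(\phi_u\psi)=E_u(\psi)+2i\int\psi\,d^s\alpha\cdot\nabla\phi_u\,dm+\int\psi\,\frac{\tilde Ku-\phi_u\tilde Kh}{h}\,d\sigma .$$
This is $0$ by \eqref{alpha}, \eqref{Ktilde}, and the vanishing of $E_u$ on $Z_\omega$. In other words, $(Lu|v)=a(u,v)$ for all $u\in\D_0$ and all test functions $v=h\bar\psi$.
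\end{proof}

\section{Positivity and self-adjointness}\label{special}

Additional properties of $T$ are reflected in the coefficients. Let $\bar Q$ be the functional with coefficients $\bar g_0,\bar g_1$. In the proof of Proposition~\ref{gen}, the conjugates of the $q_k'$ approximate $\bar Q$. If $Q=\bar Q$, we write $Q\ge0$. In that case we can replace $q_k'$ by its real part, so that $q_k\ge0$.

\begin{prop}\label{self}
Let $d$ be symmetric and $S$ self-adjoint. If $T$ is self-adjoint and dominated by $(e^{-tB})_{t\ge0}$, then Theorem~\ref{main} holds with $Q\ge0$, $q_k\ge0$ and $\tilde K=\tilde K^*$.
\end{prop}

\begin{proof}
We may assume $\theta=1$. Since $K=K^*$, the operator $\tilde K^*$ is subordinate. The adjoints of the forms $a_k$ approximate the singular system $(h,\alpha,\bar Q,\tilde K^*)$, whose semigroup is therefore $T^*=T$. For $|f|\le f_0$ the function $R_\lambda f\in\U$ thus solves the resolvent equations of both systems. So it solves that of their mean $(h,\alpha,\frac12(Q+\bar Q),\frac12(\tilde K+\tilde K^*))$, which consequently has the semigroup $T$.
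\end{proof}

\begin{cor}
A $C_0$-semigroup $T$ on $L^2(\mathbb R^n)$ satisfies $|T(t)f|\le e^{t\Delta}|f|$ if and only if it is a limit of semigroups generated by operators $(\nabla+i\alpha_k)^2-q_k$, where $\alpha_k\in C_c^\infty(\mathbb R^n;\mathbb R^n)$, $q_k\in C_c^\infty(\mathbb R^n)$ and $\re q_k\ge0$. If $T$ is self-adjoint, one can take $q_k\ge0$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} and Proposition~\ref{self}, then cut off and mollify the coefficients. Bounded a.e.\ convergence of the coefficients implies strong convergence of the resolvents, and a diagonal sequence has the required properties.
\end{proof}

\begin{prop}\label{positive}
A $C_0$-semigroup satisfies $0\le T(t)\le e^{-tB}$ if and only if it belongs to a singular system with $\alpha=0$, $Q\ge0$ and $0\le\tilde K\le K$. If moreover $S=0$, it is a limit of semigroups $(e^{-t(B+q_k)})_{t\ge0}$ with $0\le q_k\in L^\infty(M)$.
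\end{prop}

\begin{proof}
For such a system the approximating semigroups are positive by \eqref{ouh}. This gives sufficiency. Since $S=0$ forces $\tilde K=0$, the last claim follows from the first.

Conversely, choose the $f_j$ real and take $h:=R_\lambda f_0$. Then $|u_j|\le h\le w$. So $h>0$ a.e., \eqref{dir} holds with $r=\eps w$, and we can run the proof of Theorem~\ref{main} with $\theta=1$ and a real basis of $\D_0$. For real $u$ the measure $E_u$ is real, while the right-hand side in \eqref{alpha} is imaginary. Hence $\alpha=0$ solves \eqref{alpha}.

For real $u$ we also have $G_\mu u^+\ge1_{\{u>0\}}R_\mu u$. The proof of Lemma~\ref{kato} then gives $u^+\in V$ and $b(u^+,v)\le(1_{\{u>0\}}Lu|v)$ for $v\ge0$. Thus the third case of \eqref{point} holds on the real part of $\D_0$ with the sublinear functional $Ku^+/h$ in place of $p_z(u)$. The two applications of the Hahn--Banach theorem, now over $\mathbb R$, give $\beta\ge0$ and a real $\tilde K$ with $\tilde K\xi\le K\xi^+$ for all real $\xi$. This means $0\le\tilde K\le K$, and $Q$ is then real.
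\end{proof}

\begin{rem}
Let $B$ be the Neumann Laplacian, i.e., $d=I$, $\Y=\partial H$, $S=0$. By Proposition~\ref{positive}, every positive $C_0$-semigroup below $(e^{-tB})_{t\ge0}$ is self-adjoint and commutes with multiplication by $L^\infty(X)$. So \emph{every} $C_0$-semigroup between the Dirichlet and the Neumann semigroup decouples into self-adjoint scalar ones. For the description of the latter by Robin conditions with a measure as coefficient, see \cite{AreWar03} and \cite[\S~7]{LiYin24}. In \cite[Exa.~6.4]{CarMug09} decoupling is obtained only within the class considered there. For scalar semigroups associated with Dirichlet forms, Proposition~\ref{positive} corresponds to the description by killing in \cite{LiYin24} and to the density results for relaxed Dirichlet problems in \cite{DalMos87}.
\end{rem}

\section{Appendix}

The following result extends \cite[Thm.~1.1]{AreElsSau25}, where $Y=\{0\}$ or $Y=W$, $S=0$, and the coefficients have separable range. The idea of projecting the coefficients onto the multiplication operators is taken from that paper.

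\begin{prop}\label{decouple}
Let $D\in L^\infty(\Omega;\mathcal L_s(W^n))$ satisfy $\re(D\xi|\xi)\ge\gamma\|\xi\|^2$ a.e., and put $b_D(u,v):=\int_\Omega(D\nabla u|\nabla v)$. Let $Y\subset W$ be a closed subspace, $V_Y:=V_{L^2(\partial\Omega;Y)}$ and $S\in\mathcal L(\partial H)$. If the form $b:=b_D+(S\cdot|\cdot)_\Gamma$ on $V_Y$ gives a positive semigroup, then $b_D=\dd_0$ on $V_Y$ for some $d\in L^\infty(M;\mathbb R^{n\times n})$ satisfying \eqref{ell}.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $O$ be $\Omega$ or $\mathbb R^n$, let $A\in L^\infty(\Omega;\mathbb C^{n\times n})$, and put $\mathfrak t(\varphi,\psi):=\int_\Omega A\nabla\varphi\cdot\nabla\bar\psi$ on $C_c^\infty(O)$. Suppose that $|\mathfrak t(\varphi,\psi)|\le C\|\varphi\|_\infty\|\psi\|_\infty$, with $C$ depending only on the supports. We claim that $A$ is antisymmetric and $\mathfrak t=0$.

Indeed, with $e_\xi(x):=e^{i\xi\cdot x}$, the polynomial $\xi\mapsto\mathfrak t(e_\xi\varphi,e_\xi\psi)$ is bounded, hence constant. Its quadratic part gives $A+A^T=0$. Moreover $\mathfrak t(e_\xi\varphi,\psi)=\mathfrak t(\varphi,e_{-\xi}\psi)$, and this is $0$ if $\varphi=1$ near the support of $\psi$. Fourier inversion gives $\mathfrak t=0$.

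\emph{Step 2.} By \eqref{ouh}, $V_Y$ is a sublattice, $b$ is real, and $b(u,v)\le0$ for disjoint $u,v\ge0$. So $Y$ is a sublattice of $W$; if $\partial\Omega=\emptyset$ we take $Y=\{0\}$. Let $(O,E)$ be $(\Omega,W)$ or $(\mathbb R^n,Y)$. The closure $V(E)$ of $C_c^\infty(O)\otimes E$ is $H_0^1(\Omega;W)$ or $H^1(\Omega;Y)$, respectively.

For $e',e''\in E$ consider $\mathfrak t(\varphi,\psi):=b_D(\varphi e',\psi e'')$. The boundary term of $b(\varphi e',\psi e'')$ satisfies the bound in Step~1. If $e',e''$ are real, Step~1 therefore applies to the coefficient $\im A$, so $\mathfrak t$ is real. If $e',e''\ge0$ are disjoint, then $-b(\varphi e',\psi e'')\ge0$ for $\varphi,\psi\ge0$. This form satisfies the same bound, by comparison with a cut-off function, and so $\mathfrak t=0$. Thus on $V(E)$ the form $b_D$ is real, and $b_D(\Pi u,\Pi'v)=0$ for disjoint band projections $\Pi,\Pi'$ of $E$.

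\emph{Step 3.} Let $\int_\Omega(N\nabla u|\nabla v)$ be any form with these two properties, its coefficients compressed to $E$. On $V(E)$ it is unchanged if $N$ is replaced by $\sum_j\Pi_jN\Pi_j$, where the $\Pi_j$ form a finite partition of the identity into band projections. Take a cluster point, under refinement, in the weak operator topology of $L^2(\Omega;E)^n$. Its entries commute with $L^\infty(\Omega)$ and with all band projections of $E$, so they are multiplication operators of the lattice $L^2(\Omega;E)$. As the form is real, we may take their real parts. Both operations preserve ellipticity.

\emph{Step 4.} The case $(\Omega,W)$ gives a real elliptic $d^0$ whose form $\dd^0$ equals $b_D$ on $H^1_0(\Omega;W)$. By cutting off and by density, $\mathfrak n:=b_D-\dd^0$ vanishes as soon as one of its arguments lies in $H_0^1(\Omega;W)$.

Describe $Y$ by $e$ and $\Sigma'$ as in Section~\ref{general}. Step~3 applies to $\mathfrak n$ on $H^1(\Omega;Y)$. It gives a bounded real $d^1$, which is $\Sigma'$-measurable in $y$ and extended by $0$ where $e=0$, whose form $\dd^1$ equals $\mathfrak n$ on $H^1(\Omega;Y)$. Test with $\varphi1_{X'}e$ and $\psi e$, where $X'\in\Sigma'$ and $\varphi,\psi\in C_c^\infty(\Omega)$. This shows that $d^1(\cdot,y)$ defines the zero form on $H_0^1(\Omega)$ for a.e.\ $y$. Hence $d^1$ is antisymmetric, and $\dd^1$ also vanishes when one argument lies in $H_0^1(\Omega;W)$.

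For $u\in V_Y$ we have $u-P_Yu\in H^1_0(\Omega;W)$. Therefore
$$\mathfrak n(u,v)=\mathfrak n(P_Yu,P_Yv)=\dd^1(P_Yu,P_Yv)=\dd^1(u,v),\qquad u,v\in V_Y,$$
and $d:=d^0+d^1$ has the required properties.
\end{proof}

\end{document}
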